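\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\ELL}{\mathrm{L}^{2}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Var}{\operatorname{Var}}
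\newcommand{\lref}{\lambda_{\mathrm{ref}}}
\newcommand{\llow}{\underline{\lambda}}
\newcommand{\lup}{\overline{\lambda}}
\newcommand{\xL}{\xi_{\mathrm{L}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Sharp subgeometric rates for piecewise-deterministic Monte Carlo:
from diffusive to ballistic convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andrieu, Dobson and Wang \cite{ADW} proved that if the target satisfies a weak
Poincar\'e inequality with rate function $\alpha$, then piecewise-deterministic
samplers reach squared error $r$ in time $O(\alpha(r)^{2}\log(1/r))$. Under weaker
assumptions we reduce this to $O(\int_r^1\alpha(s)\,\dif s/s)$. We also prove
converse results, which show that with refreshment bounded below these samplers have
the same subgeometric rate as the overdamped Langevin diffusion. Our upper bound
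extends to refreshment rates that vanish at infinity, and then it beats the
diffusion. For a class of heavy-tailed targets, in any dimension, the squared error
of the Zig-Zag process and of the Bouncy Particle Sampler at time $t$ is at most
$24\,\pi(|x|>ct)$. Up to constants, no process of bounded speed converges faster.
\end{abstract}

\section{Introduction}

This paper concerns Monte Carlo methods based on piecewise-deterministic Markov
processes (PDMPs), such as the Zig-Zag process \cite{BFR} and the Bouncy Particle
Sampler \cite{BVD}. To sample a density $\pi\propto\mathrm{e}^{-U}$ on $\R^d$, they
move a particle along straight lines and change its velocity at random times. The
hope is that momentum carries the particle through the state space faster than a
diffusion would. We ask whether this happens when $\pi$ has heavy tails.

For such targets convergence is not exponential. If $(P_t)$ is the semigroup of the
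process and $\mu$ its invariant law, we measure convergence by
\begin{equation}\label{eq:xi}
\xi(t):=\sup\big\{\|P_tf-\mu(f)\|_{\ELL(\mu)}^{2}:\ \|f\|_{\osc}\le1\big\}.
\end{equation}
The relevant property of $\pi$ is a weak Poincar\'e inequality \cite{RW},
\[
\Var_\pi(g)\le\alpha(r)\,\pi(|\nabla g|^2)+r\|g\|_{\osc}^2,\qquad r>0.
\]
Building on \cite{DMS,ADNR,GW}, the main theorem of \cite{ADW} states that if the
velocity is refreshed at a rate bounded away from zero, then
\begin{equation}\label{eq:ADW}
\xi(t)\le c_1\inf\{r>0:\ \alpha(r)^2\log(1/r)\le c_2t\}.
\end{equation}
The corresponding bound for the reversible Langevin diffusion has $\alpha$ in place
of $\alpha^2$. So \eqref{eq:ADW} leaves open whether PDMPs are slower or faster than
the diffusion, and it is described in \cite{ADW} as pessimistic. Our aim is to find
the true rate, and to see how it depends on the refreshment.

\subsection{Contribution}

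There are three results.

\emph{The upper bound.} Under assumptions weaker than those of \cite{ADW}, we prove
(Theorems \ref{thm:abstract} and \ref{thm:PDMP})
\begin{equation}\label{eq:intro}
\xi(t)\le24\inf\Big\{r\in(0,1]:\ \int_r^1\frac{\alpha(s)}{s}\,\dif s\le c_0t\Big\},
\end{equation}
with explicit $c_0$. The integral is at most $\alpha(r)\log(1/r)$, and is
$O(\alpha(r))$ when $\alpha$ is a negative power. We need no hypothesis on cores of the
generator, and no second derivatives of $U$ when $\nabla U$ is bounded.

\emph{Sharpness.} When refreshment is bounded below, $\xi(t)=O(t^{-k})$ holds if and
only if one can take $\alpha(r)=O(r^{-1/k})$. If moreover the velocity law is
symmetric, then for every admissible target without a Poincar\'e inequality,
$\log\xi(t)$ has the same order as for the overdamped Langevin diffusion
(Theorem \ref{thm:converse}).

\emph{Ballistic rates.} The bound \eqref{eq:intro} persists for a refreshment rate of
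order $1/W(x)$, where $W$ is Lipschitz and may be unbounded. The function $\alpha$
then refers to the larger energy $\pi(W|\nabla g|^2)$. For tails
$\pi(|x|>R)\asymp R^{-p}$ this improves the rate from $t^{-p/2}$ to $t^{-p}$. For
$U\sim|x|^\delta$ it improves $\exp(-ct^{\delta/(2-\delta)})$ to $\exp(-ct^{\delta})$.
These rates hold in every dimension and are optimal among processes of bounded speed
(Theorem \ref{thm:tail}).

We now compare with other work. For the underdamped Langevin dynamics with constant
friction, Brigati, Stoltz, Wang and Wang \cite{BSWW} obtained the diffusive rates
$t^{-p/2}$ and $\exp(-ct^{\delta/(2-\delta)})$. They assume a weighted Poincar\'e
inequality and bounded $\nabla U$ and $\nabla^2U$; see also \cite{Cao,Dietert}.

The idea that refreshment should vanish in the tails is not ours. Vasdekis and
Roberts \cite{VR} used it to identify the polynomial order of the one-dimensional
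Zig-Zag process. Roberts and Rosenthal \cite{RR} obtained polynomial bounds for the
Bouncy Particle Sampler, in one dimension and for Student-type targets in higher
dimension. Both papers use drift conditions, and the lower bound from finite speed is
found there. They bound total variation from a fixed starting point, which we do not
do: our total variation bound (Corollary \ref{cor:clt}) requires a bounded initial
density.

Gao, Roberts and Wang \cite{GRW}, extending \cite{EL}, bound the acceleration that a
nonreversible lift of a subgeometric diffusion can achieve, and find a square-root
order in examples. Passing from $t^{-p/2}$ to $t^{-p}$ is an acceleration of this
order. Exponential convergence can be restored by changing the process so that its
speed grows in the tails \cite{VR2,MN}. Here we keep the standard samplers.

The sources of the techniques are given in Remark \ref{rem:credit}. Section
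\ref{sec:assumptions} lists the assumptions, Section \ref{sec:abstract} contains the
abstract theorems, Section \ref{sec:PDMP} applies them to PDMPs, and Section
\ref{sec:examples} computes rates.

\subsection{Notation}

\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a
matrix. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_R=\{|x|\le R\}$.
\item The state space is $\R^d\times\V$ with $\V\subset\R^d$ closed. It carries
$\mu=\pi\otimes\nu$, where $\nu$ is a probability measure on $\V$. The norm and inner
product of $\ELL(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, also for
vector- and matrix-valued functions. We regard $\ELL(\pi)$ as a subspace of $\ELL(\mu)$.
\item $\Pi f(x)=\int f(x,v)\,\nu(\dif v)$, $f^\perp=f-\Pi f$, and
$\|f\|_\osc=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$.
\item $\nabla$ is the weak gradient in $x$, and
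$\nabla^*Z=-\operatorname{div}Z+\nabla U\cdot Z$. We write $\mathrm H^1(\pi)$ for the
functions with $g,\nabla g\in\ELL(\pi)$, and $\Cc$ for smooth compactly supported
functions or vector fields on $\R^d$.
\item A \emph{weight} is a $\frac12$-Lipschitz function $W:\R^d\to[1,\infty)$. Every
Lipschitz function with positive infimum is comparable to a weight. We fix one
throughout, and set
\[
\|h\|_{+}=\|W^{1/2}h\|,\qquad\|h\|_{-}=\|W^{-1/2}h\|,\qquad\Gamma=W^{-1}+|\nabla U|.
\]
\item $\chi_n=\chi(\cdot/n)$, where $\chi\in\Cc$ and
$\mathbb I_{B_1}\le\chi\le\mathbb I_{B_2}$. As $W$ grows at most linearly,
\begin{equation}\label{eq:cutoff}
W|\nabla\chi_n|\le C\,\mathbb I\{|x|\ge n\}\quad\text{with $C$ independent of $n\ge1$.}
\end{equation}
\end{itemize}

\subsection{PDMP notation}

Let $\nabla U=\sum_{k=1}^KF_k$. Let $S_k(x)$ be the orthogonal reflection in the
hyperplane $F_k(x)^\perp$, or the identity if $F_k(x)=0$. Between events, the process
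$(X_t,V_t)$ follows $(x+tv,v)$. At rate $\lambda_k(x,v)=\varphi(v\cdot F_k(x))$ the
velocity is replaced by $S_k(x)v$, and at rate $\lref(x)$ it is redrawn from $\nu$.
The formal generator is
\begin{equation}\label{eq:L}
\cL f=v\cdot\nabla f+\sum_{k=1}^K\lambda_k\,\big[f(x,S_k(x)v)-f\big]+\lref\,(\Pi f-f).
\end{equation}
See \cite{Davis} for the construction and for Dynkin's formula.

\section{PDMP assumptions}\label{sec:assumptions}

As in \cite{ADW}, `Assumptions' concern the ingredients of the process, and
`Conditions' are the hypotheses of the abstract theorems.

\begin{assumption}\label{as:U}
$U\in\mathrm C^1(\R^d)$, $\mathrm e^{-U}$ is integrable, and for some $M\ge0$ one of
the following holds:
\begin{enumerate}
\item $|\nabla U|\le M/W$;
\item $U\in\mathrm C^2(\R^d)$, $\nabla^2U\succeq-M^2W^{-2}\mathrm I_d$ and
$\Delta U\le M^2W^{-2}+|\nabla U|^2/2$.
\end{enumerate}
\end{assumption}

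\begin{assumption}\label{as:nu}
$\nu$ has mean zero, covariance $\mathrm I_d$ and a finite fourth moment. We fix $m$
such that $\Var_\nu(v^\top Av)\le m^2|A|^2$ for all $d\times d$ matrices $A$.
\end{assumption}

\begin{assumption}\label{as:bounce}
The $F_k$ are continuous, and each $S_k(x)$ preserves $\V$ and $\nu$. The function
$\varphi:\R\to[0,\infty)$ is continuous and $\varphi(s)-\varphi(-s)=s$. For some
$C_\varphi$ and all $x,v\in\R^d$,
\[
\sum_k\lambda_k(x,v)\le C_\varphi(1+|v|)\,\Gamma(x).
\]
\end{assumption}

\begin{assumption}\label{as:ref}
$\lref$ is measurable, and $\llow/W\le\lref\le\lup\,\Gamma$ for constants $\llow,\lup>0$.
\end{assumption}

The setting of \cite{ADW} is contained in the case $W\equiv1$, once time is rescaled
so that the velocity covariance, denoted there by $m_2\mathrm I_d$, is the identity.

\begin{example}\label{ex:samplers}
Take $\varphi(s)=\max\{s,0\}$. The Zig-Zag process has $F_k=\partial_kU\,e_k$ and $\nu$
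uniform on $\{-1,1\}^d$. The Bouncy Particle Sampler has $K=1$, and $\nu$ standard
Gaussian or uniform on the sphere of radius $\sqrt d$. In both cases
$\sum_k\lambda_k\le|v||\nabla U|$, so Assumptions \ref{as:nu} and \ref{as:bounce} hold
for every weight.
\end{example}

\begin{example}\label{ex:targets}
Our running examples are the two families of \cite{ADW}, the second smoothed at the origin:
\begin{enumerate}
\item $U(x)=(d+p)\log\langle x\rangle$ with $p>0$, in which case we put $\delta=0$;
\item $U(x)=a\langle x\rangle^\delta$ with $a>0$ and $0<\delta<1$.
\end{enumerate}
We take $\lref(x)=\lambda_0\langle x\rangle^{-\beta}$ with $\lambda_0>0$ and
$0\le\beta\le1-\delta$. Since $|\nabla U|\le C\langle x\rangle^{\delta-1}$, Assumptions
\ref{as:U}(a) and \ref{as:ref} hold with $W=(1+|x|/2)^\beta$.
\end{example}

\section{Abstract result}\label{sec:abstract}

Assumptions \ref{as:U} and \ref{as:nu} are in force in this section, but the process
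need not be a PDMP.

\begin{condition}\label{c:semigroup}
$(P_t)$ is a strongly continuous Markov semigroup on $\ELL(\mu)$ with invariant
measure $\mu$. Its generator is $(\cL,\D(\cL))$.
\end{condition}

\begin{condition}\label{c:diss}
For some $\llow>0$ and all $f\in\D(\cL)$, we have
$\langle-\cL f,f\rangle\ge\llow\|f^\perp\|_-^2$.
\end{condition}

\begin{condition}\label{c:adjoint}
For all functions $g\in\Cc$ and vector fields $Z\in\Cc$, both $g$ and $v\cdot Z$ belong
to $\D(\cL^*)$, and
\begin{equation}\label{eq:adjoint}
\cL^*g=-v\cdot\nabla g,\qquad\cL^*(v\cdot Z)=-v^\top(\nabla Z)v+b\cdot Z.
\end{equation}
Here $b=b(x,v)\in\R^d$ satisfies $\Pi b=\nabla U$ and
$\Pi[(b\cdot z)^2]\le b_0^2\,\Gamma^2|z|^2$ for a constant $b_0$ and all $z\in\R^d$.
\end{condition}

Since $\cL^*$ is closed, cutting off and mollifying extends \eqref{eq:adjoint} to all
$g\in\mathrm H^1(\pi)$, and to all $Z\in\mathrm H^1(\pi)$ with $\Gamma Z\in\ELL(\pi)$.

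\begin{condition}\label{c:wpi}
The function $\alpha:(0,1]\to[1,\infty)$ is nonincreasing, and for all $r\in(0,1]$ and
$g\in\Cc$,
\begin{equation}\label{eq:wpi}
\Var_\pi(g)\le\alpha(r)\|\nabla g\|_+^2+r\|g\|_\osc^2,\qquad\pi(W>\alpha(r))\le r.
\end{equation}
\end{condition}

For $W\equiv1$ the second inequality is automatic, and the first is the usual weak
Poincar\'e inequality. The first inequality extends to every bounded
$g\in\mathrm H^1_{\mathrm{loc}}$ with $\|\nabla g\|_+<\infty$. Indeed, subtract a
constant so that $\operatorname{ess\,inf}g=0$. Mollifications of $\chi_ng$ then have
oscillation at most $\|g\|_\osc$, and $\|g\nabla\chi_n\|_+\to0$ by \eqref{eq:cutoff}.

\begin{thm}\label{thm:abstract}
Assume Conditions \ref{c:semigroup}--\ref{c:wpi}. Then for all $t\ge0$,
\begin{equation}\label{eq:main}
\xi(t)\le\bar\xi(t):=24\inf\Big\{r\in(0,1]:\ \int_r^1\frac{\alpha(s)}s\,\dif s\le c_0t\Big\},
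\end{equation}
where
\[
c_0=\frac1{12}\min\Big\{1,\frac{4\llow}{5+R_0^2}\Big\},\qquad R_0=(3+2M)(m+3b_0).
\]
\end{thm}

For the converse, let $P^{\mathrm L}_t=\mathrm e^{-t\nabla^*\nabla}$ be the overdamped
Langevin semigroup, associated with the Dirichlet form $\|\nabla g\|^2$ on
$\mathrm H^1(\pi)$. Let $\xL$ be its rate, defined as in \eqref{eq:xi}. When $\nu$ is
symmetric, write $\cF f(x,v)=f(x,-v)$.

\begin{thm}\label{thm:converse}
Assume Conditions \ref{c:semigroup}--\ref{c:adjoint}.
\begin{enumerate}
\item For all $t>0$ and $g\in\Cc$,
\[
\Var_\pi(g)\le\frac t{\llow}\,\|\nabla g\|_+^2+2\xi(t)\|g\|_\osc^2 .
\]
\item Suppose that $W\equiv1$, that $\nu$ is symmetric with $P_t^*=\cF P_t\cF$, and that
$\pi$ satisfies no Poincar\'e inequality. Then for each $\theta\in(0,1)$ there is
$C\ge1$ such that, for all large $t$,
\[
\tfrac18\,\xL(Ct)^{1+\theta}\le\xi(t)\le24\,\xL(t/C)^{1-\theta}.
\]
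\end{enumerate}
\end{thm}

\begin{cor}\label{cor:equiv}
Assume Conditions \ref{c:semigroup}--\ref{c:adjoint} with $W\equiv1$, and let $k>0$.
Then $\xi(t)=O(t^{-k})$ if and only if Condition \ref{c:wpi} holds with
$\alpha(r)=Cr^{-1/k}$ for some $C$. In the setting of Theorem \ref{thm:converse}(b),
$\log\xi(t)\asymp\log\xL(t)$ as $t\to\infty$.
\end{cor}

\begin{proof}
The equivalence follows from \eqref{eq:main}, and from Theorem \ref{thm:converse}(a)
with $t$ a multiple of $r^{-1/k}$. By the spectral theorem, $\xL$ is a supremum of
log-convex functions. So $-\log\xL$ is concave and nonnegative, and it increases to
infinity because $\pi$ satisfies a weak Poincar\'e inequality (\cite{RW}; see Section
\ref{sec:checkwpi}). Replacing $t$ by $Ct$ therefore multiplies $-\log\xL$ by a factor
in $[1,C]$, and the last claim follows.
\end{proof}

\begin{rem}\label{rem:credit}
The proof of Theorem \ref{thm:abstract} uses a modified norm of the type introduced in
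\cite{DMS}. The square in \eqref{eq:ADW} appears because the cross terms are bounded by
$\|f^\perp\|\|\Pi f\|$. We bound them using the dissipation produced by the corrector
itself, a device used with Nash's inequality in \cite{BDMMS}. Weighted correctors occur
in \cite{Cao,MN}, and \cite{MN} proves a weighted Bochner inequality related to Lemma
\ref{lem:elliptic}(d).

The additional difficulty here is that the dissipation is measured in $\|\cdot\|_-$
while the semigroup contracts $\|\cdot\|$. One corrector must therefore be controlled
in three different norms. Parts (b) and (c) of Lemma \ref{lem:elliptic} do this by
multiplier estimates in the style of Agmon.

The integration of the resulting differential inequality is as in \cite{ALPW}, and the
use of Jensen's inequality for $P_t^{\mathrm L}$ is as in \cite{RW}. The indefinite
form in Lemma \ref{lem:oscillator} was used in \cite{HHS} to show that small
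eigenvalues of kinetic operators are real.
\end{rem}

\begin{rem}
Conditions \ref{c:diss} and \ref{c:adjoint} also hold for randomized Hamiltonian Monte
Carlo, and for the underdamped Langevin dynamics with friction $\lref(x)$ and Gaussian
$\nu$, provided Assumption \ref{as:ref} holds and $\Cc(\R^{2d})$ is a core. In both
cases integration by parts gives $b=\nabla U-\lref v$. Unlike \cite{GW} and the
abstract theorem of \cite{ADW}, we do not allow a weak inequality in the velocity
variable. The processes \eqref{eq:L} do not require it.
\end{rem}

We now construct the corrector. Let $\mathsf H$ be the Hilbert space of
$u\in\mathrm H^1_{\mathrm{loc}}(\R^d)$ with $\|u\|_-^2+\|\nabla u\|_+^2<\infty$. For
$\rho\in\ELL(\pi)$ put
\[
Q(\rho)=\min_{u\in\mathsf H}\big\{\|\rho-u\|_-^2+\|\nabla u\|_+^2\big\}.
\]
Let $u_\rho$ be the unique minimizer and $Z_\rho=W\nabla u_\rho$. They depend linearly
on $\rho$ and are characterized by
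\begin{equation}\label{eq:EL}
\langle Z_\rho,\nabla\phi\rangle=\int\frac{(\rho-u_\rho)\phi}W\,\dif\pi,\qquad\phi\in\mathsf H.
\end{equation}
The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:elliptic}
Let $\rho\in\ELL(\pi)$, $u=u_\rho$, $Z=Z_\rho$ and $\kappa=3+2M$.
\begin{enumerate}
\item $Q(\rho)=\|\nabla^*Z\|_+^2+\|Z\|_-^2=\langle\rho,\nabla^*Z\rangle$. If $\rho$ takes
values in a closed interval, then $u$ takes values in the same interval.
\item $\|Z\|\le\|\rho\|$.
\item Suppose a vector field $j\in\ELL(\pi)$ satisfies
$\langle\rho,\phi\rangle=\langle j,\nabla\phi\rangle$ for all $\phi\in\mathrm H^1(\pi)$.
Then $\|Z\|_+\le2\|j\|_-$.
\item $Z\in\mathrm H^1(\pi)$, $\|\nabla Z\|_+\le\kappa\,Q(\rho)^{1/2}$ and
$\|\Gamma Z\|_+\le3\kappa\,Q(\rho)^{1/2}$.
\end{enumerate}
\end{lem}

For $f\in\ELL(\mu)$ let $j_f=\Pi(vf)=\Pi(vf^\perp)$. The coordinates of $v$ are
orthonormal in $\ELL(\nu)$, so Bessel's inequality gives
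\begin{equation}\label{eq:bessel}
|j_f|^2\le\Pi[(f^\perp)^2].
\end{equation}
Define
\[
\sB(f,g)=\langle f,v\cdot Z_{\Pi g}\rangle=\langle j_f,Z_{\Pi g}\rangle .
\]
By Lemma \ref{lem:elliptic}(b), $|\sB(f,g)|\le\|f^\perp\|\|\Pi g\|$. Hence $\sB$ is a
bounded bilinear form and $|\sB(f,f)|\le\frac12\|f\|^2$.

\begin{lem}\label{lem:cross}
Assume Conditions \ref{c:semigroup} and \ref{c:adjoint}. For $f\in\D(\cL)$,
\[
\sB(\cL f,f)\ge\tfrac12Q(\Pi f)-\tfrac12R_0^2\|f^\perp\|_-^2,\qquad
|\sB(f,\cL f)|\le2\|f^\perp\|_-^2 .
\]
\end{lem}

\begin{proof}
Let $\rho=\Pi f$ and $Z=Z_\rho$. By Lemma \ref{lem:elliptic}(d) and $W\ge1$, formula
\eqref{eq:adjoint} applies to $Z$. Averaging it over $v$ gives
$\Pi\cL^*(v\cdot Z)=\nabla^*Z$. Since $f^\perp$ is orthogonal to functions of $x$,
\begin{align*}
\sB(\cL f,f)&=\langle\rho,\nabla^*Z\rangle
+\big\langle f^\perp,\ \operatorname{div}Z-v^\top(\nabla Z)v+b\cdot Z\big\rangle\\
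&\ge Q(\rho)-\|f^\perp\|_-\big(m\|\nabla Z\|_++b_0\|\Gamma Z\|_+\big)\\
&\ge Q(\rho)-R_0\|f^\perp\|_-\,Q(\rho)^{1/2}.
\end{align*}
Young's inequality gives the first claim.

For $\phi\in\mathrm H^1(\pi)$ we have
$\langle\Pi\cL f,\phi\rangle=\langle f,\cL^*\phi\rangle=-\langle j_f,\nabla\phi\rangle$.
Lemma \ref{lem:elliptic}(c) then gives $\|Z_{\Pi\cL f}\|_+\le2\|j_f\|_-$. So
$|\sB(f,\cL f)|\le2\|j_f\|_-^2$, and \eqref{eq:bessel} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let $\mu(f)=0$ and $\|f\|_\osc\le1$. The functions $n\int_0^{1/n}P_sf\,\dif s$ have the
same two properties, lie in $\D(\cL)$ and converge to $f$. So we may assume
$f\in\D(\cL)$. Put $f_t=P_tf$, $\epsilon=12c_0\le1$ and
\[
\sH(t)=\|f_t\|^2-\epsilon\,\sB(f_t,f_t),\qquad\sQ(t)=\|f_t^\perp\|_-^2+Q(\Pi f_t).
\]
Then $\sH$ is continuously differentiable and
$\frac12\|f_t\|^2\le\sH(t)\le\frac32\|f_t\|^2$. By Condition \ref{c:diss}, Lemma
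\ref{lem:cross} and the inequality $2\llow\ge\epsilon(5+R_0^2)/2$,
\begin{equation}\label{eq:decay}
-\sH'(t)\ge\Big(2\llow-2\epsilon-\frac{\epsilon R_0^2}2\Big)\|f_t^\perp\|_-^2
+\frac\epsilon2Q(\Pi f_t)\ge\frac\epsilon2\,\sQ(t).
\end{equation}

Let $u=u_{\Pi f_t}$. By orthogonality, $\sQ(t)=\|f_t-u\|_-^2+\|\nabla u\|_+^2$. By Lemma
\ref{lem:elliptic}(a), $f_t$ and $u$ take values in a common interval of length one.
The two parts of \eqref{eq:wpi} therefore give, for $r\in(0,1]$,
\[
\Var_\pi(u)\le\alpha(r)\|\nabla u\|_+^2+r,\qquad
\|f_t-u\|^2\le\alpha(r)\|f_t-u\|_-^2+r .
\]
Since $\|f_t\|^2=\Var_\mu(f_t)\le2\|f_t-u\|^2+2\Var_\pi(u)$, we obtain
\begin{equation}\label{eq:HQ}
\sH(t)\le3\alpha(r)\,\sQ(t)+6r .
\end{equation}

Set $y=\sH/12$. This function is nonincreasing and $y(0)<1$. Fix $t$, and suppose
$y(t)>0$, since otherwise $f_t=0$. On $[0,t]$, taking $r=y$ in \eqref{eq:HQ} gives
$\sQ\ge2y/\alpha(y)$, and \eqref{eq:decay} becomes $y'\le-c_0\,y/\alpha(y)$. Thus
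\[
\int_{y(t)}^1\frac{\alpha(s)}s\,\dif s>\int_{y(t)}^{y(0)}\frac{\alpha(s)}s\,\dif s\ge c_0t.
\]
Hence $y(t)\le r$ for every $r$ admissible in \eqref{eq:main}. Finally
$\|f_t\|^2\le2\sH(t)=24y(t)$.
\end{proof}

Theorem \ref{thm:converse}(b) needs a substitute for the spectral theorem, which does
not apply to $P_t$. The next lemma supplies one: the autocorrelation of a function of
position is a mixture of damped oscillations.

\begin{lem}\label{lem:oscillator}
Assume Conditions \ref{c:semigroup}--\ref{c:adjoint} with $W\equiv1$, $\nu$ symmetric
and $P_t^*=\cF P_t\cF$. Write $\gamma=\llow$, and for $s\ge0$ let $\psi_s$ solve
\[
\psi''+\gamma\psi'+s\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.
\]
Let $g\in\mathrm H^1(\pi)$ satisfy $\|g\|=1$ and $\eta:=\|\nabla g\|^2>0$. Then there is a
probability measure $\sigma$ on $[0,\infty)$, with mean $\eta$, such that
\[
\langle P_tg,g\rangle=\int\psi_s(t)\,\sigma(\dif s),\qquad t\ge0 .
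\]
If $\eta\le\gamma^2/16$, then $\langle P_tg,g\rangle\ge\frac12\mathrm e^{-8\eta t/\gamma}$
for all $t\ge0$.
\end{lem}

\begin{proof}
We work in complex $\ELL(\mu)$, with the inner product linear in its first argument.
Let $[f]=\langle f,\cF f\rangle\in\R$. The odd part $(f-\cF f)/2$ of $f$ is also the odd
part of $f^\perp$, and its squared norm is $(\|f\|^2-[f])/2$. So Condition \ref{c:diss}
gives $\re\langle-\cL f,f\rangle\ge\frac\gamma2(\|f\|^2-[f])$. Also
$\langle\cL f,\cF f\rangle$ is real, because $\cL^*=\cF\cL\cF$. For $z=z_1+\mathrm iz_2$,
$f\in\D(\cL)$ and $h=(z-\cL)f$, it follows that
\begin{equation}\label{eq:krein}
\im\langle h,\cF f\rangle=z_2[f],\qquad
\re\langle h,f\rangle\ge z_1[f]+\Big(z_1+\frac\gamma2\Big)\big(\|f\|^2-[f]\big).
\end{equation}

\emph{The resolvent.} If $z_1>-\gamma/2$ and $z_2\ne0$, then \eqref{eq:krein} gives
\[
\Big(z_1+\frac\gamma2\Big)\|f\|\le\Big(1+\frac\gamma{2|z_2|}\Big)\|h\| .
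\]
The same bound holds for the adjoint $\cF(\bar z-\cL)\cF$, so $z-\cL$ is invertible. It
is also invertible for $z>0$. Hence $G_z=(z-\cL)^{-1}$ and
$\hat c(z)=\langle G_zg,g\rangle$ are holomorphic on
\[
\Omega=\{\re z>-\gamma/2\}\setminus(-\gamma/2,0].
\]
Take $h=g=\cF g$ and $f=G_zg$ in \eqref{eq:krein}. This gives $\im\hat c(z)=-z_2[f]$ and
$\re\hat c(z)\ge z_1[f]$. Therefore
\[
\im\big(z\hat c(z)\big)=z_2\big(\re\hat c(z)-z_1[f]\big)\ge0\qquad\text{for }z\in\Omega,\ z_2>0 .
\]

\emph{The representation.} The map $z\mapsto\zeta=z(z+\gamma)$ sends $\Omega$
conformally onto $\mathbb C\setminus(-\infty,0]$ and preserves the sign of the imaginary
part. So $\Phi(\zeta):=z\hat c(z)$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and
has nonnegative imaginary part on the upper half-plane. As $(P_t)$ is a contraction
semigroup, $0\le\Phi\le1$ on $(0,\infty)$ and $\Phi(\zeta)\to1$ as $\zeta\to+\infty$.

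By the Nevanlinna--Pick representation \cite[Theorem 6.2]{SSV}, a holomorphic function
on $\mathbb C\setminus(-\infty,0]$ that is nonnegative on $(0,\infty)$ and has
nonnegative imaginary part on the upper half-plane has the form
\[
\Phi(\zeta)=c\,\zeta+\int_{[0,\infty)}\frac\zeta{\zeta+s}\,\sigma(\dif s),
\]
with $c\ge0$ and $\sigma$ a positive measure. The limit at $+\infty$ forces $c=0$ and
$\sigma([0,\infty))=1$.

Next, $g\in\D(\cL)\cap\D(\cL^*)$, with $\cL g=v\cdot\nabla g=-\cL^*g$ and
$\langle\cL g,g\rangle=0$. Applying $zG_z=\mathrm{Id}+\cL G_z$ twice, we get
\[
z^2\big(1-z\hat c(z)\big)=\langle zG_z\cL g,\cL g\rangle\longrightarrow\|\cL g\|^2=\eta
\qquad(z\to+\infty).
\]
On the other hand $\zeta(1-\Phi(\zeta))\to\int s\,\sigma(\dif s)$ by monotone
convergence. So $\sigma$ has mean $\eta$.

We have shown that $\hat c(z)=\int\frac{z+\gamma}{z^2+\gamma z+s}\,\sigma(\dif s)$ for
$z>0$. The integrand is the Laplace transform of $\psi_s$. Moreover $|\psi_s|\le1$,
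because $\psi_s'^2+s\psi_s^2$ is nonincreasing and $\psi_0\equiv1$. Uniqueness of Laplace
transforms gives the representation.

\emph{The lower bound.} With $\omega^2=\gamma^2/4-s$,
\[
\psi_s(t)=\mathrm e^{-\gamma t/2}\Big(\cosh\omega t+\frac\gamma2\,\frac{\sinh\omega t}\omega\Big).
\]
The bracket increases with real $\omega\ge0$. For imaginary $\omega$ its modulus is at
most its value at $\omega=0$. Let $s_0=4\eta\le\gamma^2/4$. Then $\psi_s\ge\psi_{s_0}$ for
$s\le s_0$, and $|\psi_s|\le\psi_{s_0}$ for $s>s_0$. Markov's inequality gives
$\sigma((s_0,\infty))\le\frac14$, so $\langle P_tg,g\rangle\ge\frac12\psi_{s_0}(t)$.
Finally, for $s=s_0$ we have $0\le\omega\le\gamma/2$, and hence
$\psi_{s_0}(t)\ge\mathrm e^{-(\gamma/2-\omega)t}\ge\mathrm e^{-2s_0t/\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(a) Let $\bar g=g-\pi(g)$ and $f\in\D(\cL)$. Condition \ref{c:diss} gives
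$2\llow\int_0^\infty\|(P_sf)^\perp\|_-^2\,\dif s\le\|f\|^2$. By \eqref{eq:adjoint} and
Cauchy--Schwarz,
\[
|\langle P_tf-f,\bar g\rangle|=\Big|\int_0^t\langle(P_sf)^\perp,v\cdot\nabla g\rangle\,\dif s\Big|
\le\Big(\frac t{2\llow}\Big)^{1/2}\|f\|\,\|\nabla g\|_+ .
\]
By density the resulting inequality holds for $f=\bar g$. This gives
$\|\bar g\|\le\|P_t\bar g\|+(t/2\llow)^{1/2}\|\nabla g\|_+$, and squaring proves (a).

(b) For nonconstant $g\in\mathrm H^1(\pi)$ let $\eta(g)=\|\nabla g\|^2/\Var_\pi(g)$. If
$\|g\|_\osc\le1$, then Jensen's inequality for the spectral measure of $\nabla^*\nabla$ gives
\begin{equation}\label{eq:jensen}
\Var_\pi(g)\,\mathrm e^{-2s\eta(g)}\le\Var_\pi(P_s^{\mathrm L}g)\le\xL(s).
\end{equation}
As there is no Poincar\'e inequality, the infimum of $\eta$ over $\Cc$ is zero. So
$\log(1/\xL(s))=o(s)$.

For the upper bound, let $\alpha$ be the smallest function satisfying Condition
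\ref{c:wpi}. It is finite by Section \ref{sec:checkwpi}. Let $\xL(s)<r\le1$ and
$\|g\|_\osc=1$. Either $\Var_\pi(g)\le r$, or \eqref{eq:jensen} gives
$2s\eta(g)\ge\log(r/\xL(s))$. Hence $\alpha(r)\le1+2s/\log(r/\xL(s))$, and for large $s$,
\[
\int_{\xL(s)^{1-\theta}}^1\frac{\alpha(r)}r\,\dif r
\le\log\frac1{\xL(s)}+2s\log\frac1\theta\le s\Big(1+2\log\frac1\theta\Big).
\]
Now apply Theorem \ref{thm:abstract} with $s=t/C$, for any $C\ge(1+2\log(1/\theta))/c_0$.

For the lower bound, put $s=Ct$ with $C\ge8/(\llow\theta)$. Choose $g_0$ with
$\|g_0\|_\osc\le1$ such that $N(\tau):=\Var_\pi(P^{\mathrm L}_\tau g_0)$ satisfies
$N(s)\ge\xL(s)/2$. Let $g=P_s^{\mathrm L}g_0-\pi(g_0)$. Then $g\in\mathrm H^1(\pi)$ and
$\|g\|_\osc\le1$. Since $\log N$ is convex and $N(0)\le1$,
\[
2\eta(g)=-(\log N)'(s)\le s^{-1}\log(1/N(s)).
\]
The right side tends to zero as $s\to\infty$. So for large $t$ the lower bound of Lemma
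\ref{lem:oscillator} applies to $g/\|g\|$, and
\[
\xi(t)\ge\|P_tg\|^2\ge\langle P_tg,\cF P_tg\rangle=\langle P_{2t}g,g\rangle
\ge\tfrac12N(s)\,\mathrm e^{-16\eta(g)t/\llow}\ge\tfrac12N(s)^{1+\theta}.
\]
This is at least $\frac18\xL(Ct)^{1+\theta}$.
\end{proof}

\section{Application to PDMPs}\label{sec:PDMP}

From now on $(P_t)$ is the transition semigroup of the process \eqref{eq:L}.

\begin{thm}\label{thm:PDMP}
Let Assumptions \ref{as:U}--\ref{as:ref} hold. Then the process is nonexplosive from
$\mu$-almost every starting point, Conditions \ref{c:semigroup}--\ref{c:adjoint} hold,
and Condition \ref{c:wpi} holds for some $\alpha$. For every such $\alpha$,
\[
\|P_tf-\mu(f)\|^2\le\bar\xi(t)\,\|f\|_\osc^2,\qquad t\ge0,\ f\in\ELL(\mu),
\]
with $\bar\xi$ as in \eqref{eq:main} and $b_0$ as in \eqref{eq:b0}. If $\V$ and $\nu$
are symmetric, then also $P_t^*=\cF P_t\cF$.
\end{thm}

In particular, Theorem \ref{thm:converse} and Corollary \ref{cor:equiv} apply to the
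samplers of Example \ref{ex:samplers}. The Conditions are checked in the subsections below.

\begin{cor}\label{cor:clt}
Let Assumptions \ref{as:U}--\ref{as:ref} hold. If $(X_0,V_0)$ has a bounded density $h$
with respect to $\mu$, then
\[
\sup_A\big|\mathbb P\big((X_t,V_t)\in A\big)-\mu(A)\big|\le\|h\|_\osc\,\bar\xi(t/2).
\]
If $\int_0^1\alpha(r)\,\dif r<\infty$ and $f$ is bounded with $\mu(f)=0$, then in
stationarity $t^{-1/2}\int_0^tf(X_s,V_s)\,\dif s$ converges in law to a centred,
possibly degenerate, Gaussian variable.
\end{cor}

\begin{proof}
By Section \ref{sec:check1}, $P_t^*$ is, after the change of variable $v\mapsto-v$, the
semigroup of a PDMP satisfying the same Assumptions with the same constants. So Theorem
\ref{thm:PDMP} applies to $P_t$ and to $P_t^*$. For bounded $f$ and $h$,
\[
|\langle h,P_tf\rangle-\mu(h)\mu(f)|
=\big|\langle P_{t/2}^*h-\mu(h),P_{t/2}f-\mu(f)\rangle\big|
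\le\bar\xi(t/2)\|h\|_\osc\|f\|_\osc .
\]
This proves the first claim. With the Markov property, it also bounds the strong mixing
coefficient of the stationary process at lag $t$ by $\bar\xi(t/2)$. By Fubini's theorem,
$\int_0^\infty\bar\xi=24c_0^{-1}\int_0^1\alpha$. A bounded, centred, stationary sequence
with summable strong mixing coefficients satisfies the central limit theorem
\cite[Theorem 18.5.4]{IL}. Apply this to $\int_n^{n+1}f(X_s,V_s)\,\dif s$.
\end{proof}

\subsection{Checking Condition \ref{c:semigroup}}\label{sec:check1}

We use time reversal. To begin with, kill the process if its events accumulate. Put
$\Lambda=\sum_k\lambda_k+\lref$, which is locally bounded, and
\[
Jf=\sum_k\lambda_k\,f(x,S_k(x)v)+\lref\,\Pi f,\qquad
P^0_tf(x,v)=\mathrm e^{-\int_0^t\Lambda(x+sv,v)\dif s}f(x+tv,v).
\]
Decomposing according to the number of events gives, for $f\ge0$,
\begin{equation}\label{eq:dyson}
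P_tf=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}
P^0_{t_1}JP^0_{t_2-t_1}\cdots JP^0_{t-t_n}f\ \dif t_1\cdots\dif t_n .
\end{equation}

The reversed process follows $(x-tv,v)$, has the same refreshment, and has bounce rates
\[
\check\lambda_k(x,v):=\lambda_k(x,-v)=\lambda_k(x,S_k(x)v).
\]
We mark its operators with a check. The map $v\mapsto-v$ turns it into a process of the
form \eqref{eq:L}, with $\nu$ replaced by its image.

Since $\Lambda-\check\Lambda=v\cdot\nabla U$, we have
\[
U(x)+\int_0^t\Lambda(x+sv,v)\,\dif s=U(x+tv)+\int_0^t\check\Lambda(x+sv,v)\,\dif s .
\]
The substitution $x'=x+tv$ then gives $\mu(g\,P_t^0f)=\mu(f\,\check P_t^0g)$ for
$f,g\ge0$. Invariance of $\nu$ under $S_k(x)$ gives $\mu(g\,Jf)=\mu(f\,\check Jg)$. By
\eqref{eq:dyson},
\begin{equation}\label{eq:dual}
\mu(g\,P_tf)=\mu(f\,\check P_tg),\qquad f,g\ge0 .
\end{equation}

Taking $g=1$ shows that $\mu P_t\le\mu$. From the initial law $\mu$, the expected number
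of events in $[0,t]$ is therefore at most $t\mu(\Lambda)$. This is finite because
$\Gamma\in\ELL(\pi)$, which is clear under Assumption \ref{as:U}(a), and follows under
(b) from \eqref{eq:hardyU} with $\phi=\chi_n$. So there is no explosion, $\mu P_t$ has
mass one, and $\mu P_t=\mu$.

Thus $P_t$ is a contraction of $\ELL(\mu)$. Paths are right-continuous, so $P_tf\to f$ as
$t\to0$ for bounded continuous $f$, and then for all $f\in\ELL(\mu)$ by density. The same
holds for $\check P_t$, and \eqref{eq:dual} says that $P_t^*=\check P_t$. In the
symmetric case, $\check P_t=\cF P_t\cF$.

\subsection{Checking Condition \ref{c:diss}}

We argue directly on $\D(\cL)$, which is why no core is needed. For $f\in\D(\cL)$,
stationarity gives
\[
\langle-\cL f,f\rangle=\lim_{t\to0}\frac1{2t}\,\mathbb E_\mu\big[(f(X_t,V_t)-f(X_0,V_0))^2\big].
\]
Keep only the paths with exactly one event in $[0,t]$, that event being a refreshment.
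Write $st$ for its time and $v'$ for the new velocity. The expression under the limit is
at least
\[
\frac{\llow}2\int_0^1\!\!\int\frac{p_t(s,x,v,v')}{W(x+stv)}
\big[f(x+stv+(1-s)tv',v')-f(x,v)\big]^2\,\pi(\dif x)\nu(\dif v)\nu(\dif v')\,\dif s,
\]
where $p_t$ is the probability that no other event occurs along the two segments. As
$t\to0$, $p_t\to1$ locally uniformly.

For almost every $(s,v,v')$, the functions $f(\cdot,v)$ and $f(\cdot,v')$ are locally
square integrable. Translations are continuous in $\ELL_{\mathrm{loc}}(\R^d)$, so the
integral in $x$ over any ball converges as $t\to0$. Fatou's lemma now gives
\[
\langle-\cL f,f\rangle\ge\frac{\llow}2\int\frac{[f(x,v')-f(x,v)]^2}{W(x)}\,
\pi(\dif x)\nu(\dif v)\nu(\dif v')=\llow\|f^\perp\|_-^2 .
\]

\subsection{Checking Condition \ref{c:adjoint}: finding $b_0$}

Let $\phi=g+v\cdot Z$ with $g,Z\in\Cc$. The formal generator of the reversed process gives
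\[
\check\cL\phi=-v\cdot\nabla g-v^\top(\nabla Z)v+b\cdot Z,\qquad
b=\sum_k\check\lambda_k\,(S_kv-v)-\lref\,v .
\]
The functions $v\cdot\nabla\phi$, $\check J|\phi|$ and $\check\Lambda\phi$ are bounded by
$C(1+|v|)^2$, so they lie in $\ELL(\mu)$. Dynkin's formula for the stationary reversed
process therefore gives $P_t^*\phi-\phi=\int_0^tP_s^*\check\cL\phi\,\dif s$ in
$\ELL(\mu)$. Hence $\phi\in\D(\cL^*)$ and \eqref{eq:adjoint} holds.

By invariance of $\nu$ under $S_k$,
\[
\Pi[\check\lambda_k(S_kv-v)]=\Pi[(\lambda_k-\check\lambda_k)v]=\Pi[(v\cdot F_k)v]=F_k .
\]
So $\Pi b=\nabla U$. Also $|b|\le(2C_\varphi(1+|v|)+\lup)\,|v|\,\Gamma$, and we may take
\begin{equation}\label{eq:b0}
b_0^2=\int\big(2C_\varphi(1+|v|)+\lup\big)^2|v|^2\,\nu(\dif v).
\end{equation}

\subsection{Checking Condition \ref{c:wpi}: weak Poincar\'e inequalities}\label{sec:checkwpi}

This step involves only $\pi$ and $W$, and is the argument of \cite[Theorem 3.1]{RW}.
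Let $g_R$ be the $\pi$-average of $g$ over $B_R$. Then
\[
\Var_\pi(g)\le\int_{B_R}(g-g_R)^2\,\dif\pi+\pi(B_R^c)\,\|g\|_\osc^2 .
\]
As $U$ is bounded on $B_R$, the Poincar\'e inequality on the ball bounds the integral by
$C_R\|\nabla g\|_+^2$. Also $\pi(W>s)\to0$ as $s\to\infty$. So for each $r$ some finite
value $\alpha(r)\ge1$ satisfies \eqref{eq:wpi}, and the least such value is
nonincreasing in $r$. Together with Theorem \ref{thm:abstract}, this completes the proof
of Theorem \ref{thm:PDMP}.

\section{Examples}\label{sec:examples}

We first express the rate in terms of the tail $T(R)=\pi(|x|>R)$. In the next statement,
$\ell(r)$ is the distance over which $U$ changes by order one at radius $r$, and $w(r)$
plays the role of the time between refreshments there. The potential need not be radial.

\begin{thm}\label{thm:tail}
Let $1\le w\le\ell$ be locally Lipschitz functions on $[0,\infty)$. Suppose that $w$ and
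$\ell/w$ are nondecreasing and that $W(x)=w(|x|)$ is a weight. Let $U\in\mathrm C^1(\R^d)$
have $\mathrm e^{-U}$ integrable, and suppose that for some $C_1,c_1,r_0>0$,
\begin{equation}\label{eq:radial}
|\nabla U(x)|\le\frac{C_1}{\ell(|x|)}\quad\text{for all }x,\qquad
\frac{x\cdot\nabla U(x)-(d-1)}{|x|}\ge\frac{c_1}{\ell(|x|)}\quad\text{for }|x|\ge r_0 .
\end{equation}
Under Assumptions \ref{as:nu}--\ref{as:ref} there is a constant $C$ such that
\[
\xi(t)\le24\,T(R)\qquad\text{whenever}\qquad t\ge C\int_0^R\frac{\ell(r)}{w(r)}\,\dif r .
\]
In particular, if $w=\ell$ then
\[
\xi(t)\le24\,T(t/C),\qquad t\ge0 .
\]
Conversely, consider any Markov process whose invariant law has position marginal $\pi$
and whose speed is at most $v_*$. Its rate satisfies
\[
\xi(t)\ge\tfrac14\,T(r_1+v_*t),\qquad\text{where }T(r_1)=\tfrac12 .
\]
\end{thm}

\begin{proof}
Assumption \ref{as:U}(a) holds with $M=C_1$. To find $\alpha$ we prove a Hardy
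inequality, by a version of the Lyapunov method of \cite{CGGR}. Let $\omega=w/\ell^2$,
which is nonincreasing, and regard it also as a function of $x$ through $|x|$. Let
\[
N(x)=\frac{w(|x|)}{\ell(|x|)}\,\frac x{\max\{|x|,r_0\}} .
\]
This vector field is locally Lipschitz and $|N|^2\le W\omega$. Since $w/\ell$ is
nonincreasing, \eqref{eq:radial} gives $\nabla^*N\ge c_1\omega$ outside $B_{r_0}$. For
$h\in\Cc$,
\[
\int h^2\,\nabla^*N\,\dif\pi=2\int h\,N\cdot\nabla h\,\dif\pi
\le\frac{c_1}2\int h^2\omega\,\dif\pi+\frac2{c_1}\|\nabla h\|_+^2 .
\]
As $\nabla^*N$ is bounded on $B_{r_0}$, it follows that
\[
\int h^2\omega\,\dif\pi\le C\|\nabla h\|_+^2+C\int_{B_{r_0}}h^2\,\dif\pi .
\]
Take $h=\chi_n(g-g_{r_0})$ with $g\in\Cc$, and let $n\to\infty$ using \eqref{eq:cutoff}.
With the Poincar\'e inequality on $B_{r_0}$, this gives
$\int(g-g_{r_0})^2\omega\,\dif\pi\le C_2\|\nabla g\|_+^2$ for some $C_2\ge1$. Hence, for
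every $R\ge0$,
\[
\Var_\pi(g)\le\frac{C_2}{\omega(R)}\|\nabla g\|_+^2+T(R)\|g\|_\osc^2 .
\]
Moreover $W\le C_2/\omega(R)$ on $B_R$, and $T$ is a decreasing bijection from
$[0,\infty)$ onto $(0,1]$. So Condition \ref{c:wpi} holds with
\begin{equation}\label{eq:alphaT}
\alpha(T(R))=C_2\,\ell(R)^2/w(R).
\end{equation}

Let $q=-T'$ be the density of $|x|$ under $\pi$. In polar coordinates, the first bound in
\eqref{eq:radial} gives $q(r)\ge q(R)\,\mathrm e^{-C_1(r-R)/\ell(R)}$ for $r\ge R$.
Integrating over $r\ge R$ gives $q/T\le C_1/\ell$. Therefore
\[
\int_{T(R)}^1\frac{\alpha(s)}s\,\dif s=\int_0^R\alpha(T(r))\,\frac{q(r)}{T(r)}\,\dif r
\le C_1C_2\int_0^R\frac{\ell(r)}{w(r)}\,\dif r ,
\]
and the upper bound follows from Theorem \ref{thm:PDMP}.

For the converse, take $f=\mathbb I\{|x|>r_1\}$. Its mean is $\frac12$, and $P_tf=1$
wherever $|x|>r_1+v_*t$.
\end{proof}

\begin{example}[Examples \ref{ex:samplers} and \ref{ex:targets} continued]
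The hypotheses of Theorem \ref{thm:tail} hold with $\ell(r)=(1+r/2)^{1-\delta}$ and
$w(r)=(1+r/2)^\beta$. For large $R$ we have $\int_0^R\ell/w\asymp R^{2-\delta-\beta}$.
Also $T(R)\asymp R^{-p}$ in case (a), and $\log T(R)\sim-aR^\delta$ in case (b). So in
every dimension, for large $t$,
\begin{equation}\label{eq:rates}
\text{(a)}\quad\xi(t)\le Ct^{-p/(2-\beta)},\qquad\qquad
\text{(b)}\quad\xi(t)\le\exp\big(-ct^{\delta/(2-\delta-\beta)}\big).
\end{equation}

When $\V$ is bounded, both bounds are sharp for every $\beta\in[0,1-\delta]$, up to the
values of $C$ and $c$. To see this, fix $h\in\Cc$ with $0\le h\le1$, supported in
$\{1\le|x|\le4\}$ and equal to one on $\{2\le|x|\le3\}$. For large $R$ put
\[
g=h(\cdot/R),\qquad Z=\nabla g/\lref,\qquad\phi=g+v\cdot Z .
\]
Then $|Z|\le CR^{\beta-1}$, $|\nabla Z|\le CR^{\beta-2}$, $\|\phi\|_\osc\le C$ and
$\mu(\phi)=\pi(g)\le\frac14$. In $\cL\phi$ the refreshment term cancels $v\cdot\nabla g$,
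so
\[
|\cL\phi|=\Big|v^\top(\nabla Z)v+\sum_k\lambda_k\,(S_kv-v)\cdot Z\Big|\le CR^{\beta+\delta-2}.
\]
By Dynkin's formula, $P_t\phi\ge\frac12$ on $\{2R\le|x|\le3R\}$ when
$t=cR^{2-\delta-\beta}$ and $c$ is small. Thus $\xi(t)\ge c'\pi(2R\le|x|\le3R)$, which
matches \eqref{eq:rates}.
\end{example}

Table \ref{tab} collects the rates. In its first row,
\[
\tau=\min\Big\{\frac{d+p+2}p,\ \frac{4p+4+2d}{(p^2-4-2d-2p)_+}\Big\}.
\]
The second row inserts into \eqref{eq:ADW} the function $\alpha$ from \eqref{eq:alphaT}
with $w=1$. It shows that a better weak Poincar\'e inequality alone does not give the
true rate. The exponents in the last three rows do not depend on $d$. The constants do,
and we have not optimized them.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Target in Example \ref{ex:targets} & (a) & (b)\\
\hline\hline
PDMP, $\beta=0$, as stated in \cite{ADW} & $t^{-1/(2\tau)}$ & $\exp(-ct^{\delta/(8-7\delta)})$\\
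PDMP, $\beta=0$, from \eqref{eq:ADW} and \eqref{eq:alphaT} & $(t/\log t)^{-p/4}$ & $\exp(-ct^{\delta/(4-3\delta)})$\\
Underdamped Langevin \cite{BSWW} & $t^{-p/2}$ & $\exp(-ct^{\delta/(2-\delta)})$\\
\hline
PDMP, $\beta=0$ & $t^{-p/2}$ & $\exp(-ct^{\delta/(2-\delta)})$\\
PDMP, $0<\beta<1-\delta$ & $t^{-p/(2-\beta)}$ & $\exp(-ct^{\delta/(2-\delta-\beta)})$\\
PDMP, $\beta=1-\delta$ & $t^{-p}$ & $\exp(-ct^{\delta})$\\
\hline
\end{tabular}
\caption{Bounds on $\xi(t)$. The PDMPs have $\lref=\lambda_0\langle x\rangle^{-\beta}$.
The last three rows are proved here, with matching lower bounds when $\V$ is bounded.}
\label{tab}
\end{table}

\begin{example}[Central limit theorems]
In case (a), \eqref{eq:alphaT} gives $\alpha(r)\asymp r^{-(2-\beta)/p}$. Corollary
\ref{cor:clt} then yields a central limit theorem for all bounded observables as soon as
$p>2-\beta$. This means $p>2$ for constant refreshment, and $p>1$ for
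$\lref\propto1/\langle x\rangle$. The criterion $\tau<\frac12$ of \cite{ADW} amounts to
$p>5+\sqrt{37+6d}$.
\end{example}

\appendix
\section{Proof of Lemma \ref{lem:elliptic}}\label{app}

All integrals are with respect to $\pi$.

\subsection{Bounds on $Z_\rho$}

\emph{Part (a).} By \eqref{eq:EL}, $\nabla^*Z=(\rho-u)/W$ in the sense of distributions.
This gives the first expression for $Q(\rho)$. Taking $\phi=u$ in \eqref{eq:EL} gives
\[
\langle\rho,\nabla^*Z\rangle=\|\rho-u\|_-^2+\int\frac{(\rho-u)u}W
=\|\rho-u\|_-^2+\|\nabla u\|_+^2=Q(\rho).
\]
Projecting the values of $u$ onto a closed interval containing those of $\rho$ increases
neither term in the definition of $Q$. By uniqueness of the minimizer, it leaves $u$
unchanged.

For (b) and (c), let $W_n=\min\{W,n\}$ and $\vartheta=W_n/W$. Then
$\vartheta\le\min\{1,n/W\}$, $\vartheta=1$ on $\{W<n\}$, and $\vartheta\uparrow1$ as
$n\to\infty$. Almost everywhere, $|\nabla W_n|\le\frac12\mathbb I\{W<n\}$. It follows that
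$W_nu$ and $W_n^2u$ belong to $\mathsf H$. The integrals below are finite because
$\|u\|_-$ and $\|Z\|_-$ are.

\emph{Part (b).} Taking $\phi=W_nu$ in \eqref{eq:EL} gives
\[
\int\vartheta\,(u^2+|Z|^2)+\int u\,Z\cdot\nabla W_n=\int\vartheta\rho u .
\]
The left side is at least $\frac12\int\vartheta(u^2+|Z|^2)$, and the right side is at most
$\frac12\int\vartheta(u^2+\rho^2)$. So $\int\vartheta|Z|^2\le\|\rho\|^2$. Let $n\to\infty$.

\emph{Part (c).} Put $a=\|\vartheta u\|_+$, $z=\|\vartheta Z\|_+$ and $k=\|j\|_-$. Taking
$\phi=W_n^2u$ in \eqref{eq:EL} gives
\[
a^2+z^2+2\int W_n\,u\,Z\cdot\nabla W_n=\langle\rho,\psi\rangle,\qquad\psi:=\vartheta^2Wu .
\]
The left side is at least $a^2+z^2-az$.

The function $\vartheta^2W$ equals $W$ on $\{W<n\}$ and $n^2/W$ elsewhere. So
$|\nabla(\vartheta^2W)|\le\vartheta^2/2$, and
\[
|\psi|\le n^2|u|/W,\qquad|\nabla\psi|\le\vartheta^2\big(|Z|+|u|/2\big).
\]
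Thus $\psi\in\mathrm H^1(\pi)$, and
$\langle\rho,\psi\rangle=\langle j,\nabla\psi\rangle\le k(z+a/2)$. We conclude that
\[
z^2-kz\le a\,(z+k/2)-a^2\le\tfrac14(z+k/2)^2 .
\]
Equivalently $z(3z-5k)\le k^2/4$, which forces $z\le2k$. Let $n\to\infty$.

\subsection{Bounds on $\nabla Z_\rho$ and $\Gamma Z_\rho$}

\emph{Part (d).} The coefficient $W\mathrm e^{-U}$ is positive and locally Lipschitz, and
$\operatorname{div}(W\mathrm e^{-U}\nabla u)\in\ELL_{\mathrm{loc}}$. Interior regularity
\cite[Theorem 8.8]{GT} gives $u\in\mathrm H^2_{\mathrm{loc}}$, so
$Z\in\mathrm H^1_{\mathrm{loc}}$. Consider the compactly supported $\mathrm H^1$ vector field
\[
Y=\chi_nW^{1/2}Z=\zeta\,\nabla u,\qquad\zeta:=\chi_nW^{3/2}.
\]
Set $q=Q(\rho)^{1/2}$ and
\[
G=\|\nabla Y\|,\qquad D=\|\nabla^*Y\|,\qquad
E=\big\||\nabla\zeta|\,\nabla u\big\|,\qquad N=\big\||\nabla U|\,Y\big\| .
\]
By \eqref{eq:cutoff},
$\big\||\nabla\chi_n|Z\big\|_+\le C\|Z\,\mathbb I\{|x|\ge n\}\|_-=o(1)$ as $n\to\infty$.
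Using (a) and $|\nabla W|\le\frac12$, we get
\begin{gather*}
\|Y/W\|\le q,\qquad D\le\tfrac54q+o(1),\qquad E\le\tfrac34q+o(1),\\
\|\chi_n\nabla Z\|_+\le G+\tfrac14q+o(1).
\end{gather*}

Since $\partial_iY_j-\partial_jY_i=\partial_i\zeta\,\partial_ju-\partial_j\zeta\,\partial_iu$,
we have pointwise
\[
|\nabla Y|^2-\sum_{i,j}\partial_iY_j\,\partial_jY_i
=\frac12\sum_{i,j}(\partial_iY_j-\partial_jY_i)^2\le|\nabla\zeta|^2|\nabla u|^2 .
\]
Hence $G^2\le E^2+I$, where $I=\int\sum_{i,j}\partial_iY_j\,\partial_jY_i$. Two
integrations by parts give
\begin{equation}\label{eq:bochner}
I=\int\Big[(\nabla^*Y)^2-(\nabla^*Y)(Y\cdot\nabla U)
+\sum_{i,j}Y_j\,\partial_jY_i\,\partial_iU\Big].
\end{equation}
This holds first for $Y\in\Cc$, and then for our $Y$ by mollification.

Suppose Assumption \ref{as:U}(a) holds. Then $N\le Mq$. By \eqref{eq:bochner},
$G^2\le E^2+D^2+DN+GN$, and so
\[
G\le D+E+\tfrac32N\le\big(2+\tfrac32M\big)q+o(1).
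\]

Suppose instead that Assumption \ref{as:U}(b) holds. Integrating the middle term of
\eqref{eq:bochner} by parts gives $I=D^2-\int Y^\top(\nabla^2U)Y\le D^2+M^2q^2$. So
\[
G\le D+E+Mq\le(2+M)q+o(1).
\]
To bound $N$ we argue as in \cite{ADNR,ADW}. For compactly supported $\phi\in\mathrm H^1$,
\[
\int\phi^2\big(|\nabla U|^2-\Delta U\big)=2\int\phi\,\nabla\phi\cdot\nabla U
\le4\|\nabla\phi\|^2+\tfrac14\|\phi\nabla U\|^2 .
\]
With the bound on $\Delta U$, this yields
\begin{equation}\label{eq:hardyU}
\|\phi\nabla U\|^2\le16\|\nabla\phi\|^2+4M^2\|\phi/W\|^2 .
\end{equation}
Summing over the components $\phi=Y_i$ gives $N\le4G+2Mq\le(8+6M)q+o(1)$.

In both cases, letting $n\to\infty$ and using Fatou's lemma, we obtain
\[
\|\nabla Z\|_+\le(3+2M)q,\qquad
\|\Gamma Z\|_+\le\|Z\|_-+\big\||\nabla U|\,Z\big\|_+\le(9+6M)q .
\]
Together with (b) and $W\ge1$, this also shows that $Z\in\mathrm H^1(\pi)$. \qed

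\end{document}
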